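\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ovl}{\overline}
\newcommand{\ca}{\mathcal}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\ap}{\mathrel{\#}}
\newcommand{\m}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\title[Hessenberg's theorem over local rings]{Hessenberg's theorem over local rings and the classifying toposes of Pappian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kryftis described the classifying toposes of coherent theories of projective and affine planes as extensions of the Zariski topos by the projective and the affine group. His theories contain axioms of both Desargues and Pappus. We show that in the projective theory Desargues' axiom can be deleted, and Pappus' axiom cut down to one Horn sequent. Thus Hessenberg's theorem holds in projective Klingenberg planes, with no condition on the residue plane.

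The affine case has an exception. One affine Pappus axiom gives coordinates in a commutative local ring whenever the residue plane has order at least three, but a plane with $36$ points shows that it does not do so in order two. Adding Thomsen's axiom removes the exception and recovers the classifying topos.
\end{abstract}

\maketitle

\section{Introduction}

The passage from a projective plane to a field is traditionally made in two steps. Desargues' theorem supplies a division ring, and Pappus' theorem makes it commutative. Hessenberg \cite{Hes}, whose proof was completed by Cronheim \cite{Cro}, discovered that the second theorem implies the first. This paper concerns the same question for local rings.

The setting is Kryftis' thesis \cite{Kry}. It introduces coherent theories of preprojective and preaffine planes, and adds axioms of Desargues and Pappus to each. Its main theorems identify the classifying toposes of the resulting theories as $\ca Z[H]$ and $\ca Z[G]$. Here $\ca Z$ is the Zariski topos, $H$ is the group $\mathrm{PGL}_3$ of the generic local ring, $G$ is the group of affine transformations of the plane over that ring, and $\ca Z[H]$, $\ca Z[G]$ are the toposes of objects with a group action.

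We obtain the projective theorem from weaker hypotheses: $\ca Z[H]$ classifies preprojective planes satisfying a special case of Kryftis' Pappus axiom, and nothing else (Theorem \ref{thrmtopos}). In particular Desargues' axiom has a derivation from Pappus' axiom in coherent logic. Passing to this special case also repairs an omission in the printed axiom (Remark \ref{rmkprinted}). For affine planes we determine for which residue planes a single affine Pappus axiom forces coordinates. It does so for all except the plane of order two (Theorem \ref{thrmaff} and Proposition \ref{propexample}).

Hessenberg's theorem has been proved in coherent logic by Bezem and Hendriks \cite{BH}. They assume that if two points lie on two lines, then the points or the lines are equal, which fails over $\mathbb Z/(4)$. Pfeiffer \cite{Pfe} relates Pappus' theorem to commutativity for planes which already have coordinates in a ring.

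The models in $\set$ of Kryftis' basic theories are the planes with neighbouring elements that go back to Klingenberg \cite{Kli}; for the Desarguesian ones see \cite{Bac}. The closest results we know are those of M\"aurer and Nolte \cite{MN} and Nolte \cite{Nol}. As summarized in the abstract of \cite{Nol}, they coordinatize an affine Klingenberg plane by a commutative local ring from two configuration conditions if the residue plane is not a Fano plane, and from three if it is. We have not compared their conditions with ours individually, and the part of Theorem \ref{thrmaff} which assumes Thomsen's axiom may overlap with their work. Our projective theorem, and our affine theorem in order at least three, use one condition and cover Fano residue planes too.

The classical proofs dispose of degenerate positions by separate arguments. Over a local ring these do not cover positions which degenerate only in the residue plane. We start instead from the proof of Hessenberg's theorem by composing dualities, given by L\"uneburg \cite{Lun}; see also Herzer \cite{Her}. In our setting the dualities are defined on only part of the plane. The main point is that the square of a suitable composite is nevertheless a translation.

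The paper has two parts. In the first we work in $\set$ with classical logic. Section \ref{secplanes} states the axioms. In Section \ref{secring} we construct the local ring of an affine plane and give the counterexample. In Section \ref{secproj} we extend the coordinates to the points and lines near infinity. The second part, Section \ref{sectopos}, uses completeness theorems for coherent logic to obtain the classifying toposes and derivations valid in every topos.

Rings are commutative and unital throughout.

\part{Geometry}

\section{Pappian planes} \label{secplanes}

In this section we recall the two basic theories, state our axioms, and check that they hold over local rings.

\subsection{Preprojective and preaffine planes}

The language has sorts of points and lines, a relation $\#$ (apart) on each sort, and relations $\in$ (on) and $\notin$ (outside) between them. The relation $\notin$ is primitive, and is stronger than the negation of $\in$.

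\begin{defn}[{\cite[\S2.5, \S3.5]{Kry}}]
A \emph{preprojective plane} satisfies the following.
\begin{enumerate}
\item On each sort $\#$ is irreflexive and symmetric, and $x\ap y$ implies $x\ap z$ or $y\ap z$.
\item No point is both on and outside a line. If $A\notin k$, then $A\ap B$ or $B\notin k$, and also $k\ap l$ or $A\notin l$.
\item If $A\ap B$ and $k\ap l$, then one of $A,B$ is outside one of $k,l$.
\item Points $A\ap B$ lie on a unique line $\ovl{AB}$.
\item Lines $k\ap l$ have a unique common point $k\cap l$.
\item There is a line; every line has three mutually apart points on it and a point outside it; and dually.
\end{enumerate}
A \emph{preaffine plane} has in addition an equivalence relation $\parallel$ on lines. It satisfies (1)--(4), the uniqueness in (5), and the following.
\begin{enumerate}\setcounter{enumi}{6}
\item There is a line, and every line has two apart points on it and a point outside it.
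\item Every point lies on exactly one parallel to a given line.
\item If $k\parallel l$ and $k\ap l$, then every point is outside $k$ or outside $l$.
\item If $l$ and $m$ are apart and meet, and $k\parallel l$, then $k$ and $m$ are apart and meet.
\end{enumerate}
\end{defn}

For a local ring $R$, the points and the lines of $\mathbb P(R)$ are the vectors of $R^3$ with an invertible coordinate, up to units. Two of them are apart when their cross product has an invertible coordinate. A point is on a line when their scalar product is zero, and outside it when that product is invertible. This is a preprojective plane \cite[\S2.5]{Kry}.

If $\ell$ is a line of a preprojective plane $\ca P$, then the points outside $\ell$ and the lines apart from $\ell$ form a preaffine plane $\mathfrak A(\ca P,\ell)$, in which lines are parallel when they meet $\ell$ in the same point \cite[\S3.5]{Kry}. Applied to $\mathbb P(R)$ and $(0,0,1)$, this gives the usual plane $\mathbb A(R)$ on $R^2$.

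Write $\sim$ for the negation of $\#$. It is an equivalence relation, whose classes we denote by $\bar A$ and $\bar l$. We say that $\bar A$ is on $\bar l$ when $A$ is not outside $l$, which is well defined by (2). The resulting structure is the \emph{residue plane}.

\begin{lem} \label{lemresidue}
The residue plane of a preprojective (preaffine) plane is an ordinary projective (affine) plane. In the affine case, parallel lines have parallel residues, and lines with non-parallel residues meet in exactly one point. In both cases every point of $\bar l$ is the class of a point of $l$.
\end{lem}

\begin{proof}
By (3) and (4), two distinct residue points lie on exactly one residue line. With (5) and (6), this gives a projective plane in the first case.

In the second case, parallel lines have equal or disjoint residues by (9). Every residue line through $\bar A$ is the class of a line $m$ through $A$, as we see by joining $A$ to a point apart from $A$ on any representative. Let $k$ be a line and $l$ its parallel through $A$. If $\bar m\neq\bar l$, then $m$ and $k$ are apart and meet, by (10). This proves both the uniqueness of residue parallels and the assertion about intersections.

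Finally, let $\bar A$ be on $\bar l$, and join $A$ to a point outside $l$. The join meets $l$ in a point of class $\bar A$.
\end{proof}

Hence $A\notin l$ iff $A$ is apart from every point of $l$, and $k\ap l$ iff some point of $k$ is outside $l$. So a bijection on points which matches up apartness, lines and (in the affine case) parallelism is an isomorphism. Assertions about $\#$ and $\notin$ will usually be read off in the residue plane. The \emph{order} of a plane means the order of its residue plane, which may be infinite.

\subsection{Pappus' axiom for projective planes}

Points are \emph{collinear} when some line passes through all of them.

\begin{defn} \label{defnpappus}
An array of points
$$\begin{pmatrix}A&B&C\\A'&B'&C'\\X&Y&Z\end{pmatrix}$$
is a \emph{Pappus array} when each of the first two rows is collinear, each of the six triples with one entry in every row and column is collinear, and
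$$A\ap B',\qquad A'\ap B,\qquad \ovl{AB'}\ap\ovl{A'B},\qquad X\ap Y.$$
A preprojective plane is \emph{Pappian} when $Z\in\ovl{XY}$ for every Pappus array.
\end{defn}

The four conditions say that the point $Z=\ovl{AB'}\cap\ovl{A'B}$ and the line $\ovl{XY}$ of the conclusion are well defined. Once the nine lines are named, the axiom is a Horn sequent.

\begin{rmk} \label{rmkprinted}
The Pappus axiom of \cite[\S2.11]{Kry} concerns a hexagon $A,\dots,F$ with sides $k_A,\dots,k_F$. Definition \ref{defnpappus} is its special case in which $A\ap B$, $D\ap E$, $k_A\ap k_D$ and $C\ap F$, the hexagon being $(A,B',X,B,A',Y)$ in our notation.

The printed axiom assumes neither $k_A\ap k_D$ nor $C\ap F$, and some such hypothesis is needed. Indeed, taking $D=A$ and $E=B$ there, one finds that any two points $C,F$ outside a common line are collinear. This fails for $(0,0,1)$ and $(s,t,1)$ over $\mathbb Q[s,t]_{(s,t)}$. We do not use the coordinatization theorems of \cite{Kry}.
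\end{rmk}

\begin{prop} \label{propPR}
For every local ring $R$, the plane $\mathbb P(R)$ is Pappian.
\end{prop}

\begin{proof}
We use the determinant calculation of \cite[\S2.10]{Kry}. Choose representing vectors and write $[UVW]$ for a determinant. If $U,V\in k$, then $k\times(U\times V)=0$, so $U\times V$ is a multiple of $k$. Three lines through a point have determinant zero. Therefore, if each of the pairs $(U,V)$, $(U',V')$, $(S,T)$ is collinear with one point $W$, then
$$[UVS][U'V'T]-[UVT][U'V'S]=\det(U\times V,\,U'\times V',\,S\times T)=0.$$
For a Pappus array, the choices $W=C'$ and $W=C$ give
$$[XBB'][YAA']=[XBA'][YAB'],\qquad [XB'B][YA'A]=[XB'A][YA'B].$$
The left sides are equal, so $[AB'X][A'BY]=[AB'Y][A'BX]$. This says that $(A\times B')\times(A'\times B)$, which represents $Z$, has scalar product zero with $X\times Y$.
\end{proof}

\subsection{The axioms of Pappus and Thomsen for affine planes}

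A \emph{hexagon} consists of points $A_1,\dots,A_6$ and lines $s_1,\dots,s_6$ with $A_i,A_{i+1}\in s_i$, indices being taken modulo $6$. Its vertices need not be apart.

\begin{defn}
A preaffine plane satisfies the \emph{affine Pappus axiom}, respectively \emph{Thomsen's axiom}, when (P), respectively (T), holds for every hexagon with $s_5\ap s_6$.
\begin{itemize}
\item[(P)] If $s_i\parallel s_{i+3}$ for all $i$, the points $A_1,A_3,A_5$ are collinear and $A_2\ap A_4$, then $A_6\in\ovl{A_2A_4}$.
\item[(T)] If $s_i\parallel s_{i+2}$ for all $i$, and $g_1,g_2,g_3$ are parallel lines with $A_1,A_4\in g_1$, $A_2,A_5\in g_2$ and $A_3\in g_3$, then $A_6\in g_3$.
\end{itemize}
\end{defn}

\begin{lem} \label{lemspecial}
If $\ca P$ is Pappian, then $\mathfrak A(\ca P,\ell)$ satisfies {\rm(P)} and {\rm(T)}. In particular $\mathbb A(R)$ does.
\end{lem}

\begin{proof}
Put $D_i=s_i\cap\ell$, and in the case of (T) put $O=g_1\cap\ell$. The two conclusions come from the respective Pappus arrays
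\[
\begin{pmatrix}A_1&A_5&A_3\\D_2&D_3&D_1\\A_4&A_2&A_6\end{pmatrix},\qquad
\begin{pmatrix}A_1&D_1&A_2\\A_5&D_2&A_4\\A_3&O&A_6\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Constructing the local ring from Pappus' axiom} \label{secring}

In this section we pass from partial dualities to translations, and from translations to a ring. Until the final subsection, $\ca A$ is a preaffine plane satisfying (P).

A \emph{direction} is a class of parallel lines. We call a line of direction $d$ a $d$-line, and write $d(X)$ for the $d$-line through $X$. Directions are \emph{apart} when their residues are not parallel. There are three mutually apart directions, and there are four if the order is at least three.

\subsection{Dualities}

\begin{defn}
Let $o$ be a direction. An \emph{$o$-transversal} is a line whose direction is apart from $o$. An \emph{$o$-collineation} is a permutation of the points which preserves and reflects $\#$ and permutes the $o$-transversals. Let $\Delta_o$ be the group of $o$-collineations which send every $o$-transversal to a parallel line. Let $T_o$ be the subgroup of $\Delta_o$ whose elements send every $o$-line to itself.
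\end{defn}

Nothing is required here of the lines whose direction is neither equal to $o$ nor apart from $o$. They will be dealt with in Proposition \ref{proptrans}.

Fix $o$-lines $g\ap h$. Whenever $o,p,q$ are mutually apart, let $\kappa_{pq}(X)$ be the line joining $p(X)\cap g$ to $q(X)\cap h$. A point is given by an arbitrary pair of a $p$-line and a $q$-line, and an $o$-transversal by an arbitrary pair of points on $g$ and $h$. Hence $\kappa_{pq}$ is a bijection from points to $o$-transversals. It preserves and reflects $\#$, because the same construction is bijective in the residue plane.

\begin{lem} \label{lemdual}
We have $X\in\kappa_{pq}(Z)$ iff $Z\in\kappa_{qp}(X)$. Every map $\theta=\kappa_{p'q'}^{-1}\kappa_{pq}$ is an $o$-collineation.
\end{lem}

\begin{proof}
Suppose that $X\in\kappa_{pq}(Z)$. The hexagon
$$p(Z)\cap g,\quad q(X)\cap g,\quad X,\quad p(X)\cap h,\quad q(Z)\cap h,\quad Z$$
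has sides of directions $o,q,p,o,q,p$ and satisfies the hypotheses of (P). So $Z\in\kappa_{qp}(X)$. Interchanging $p$ and $q$ gives the converse. Consequently
$$X\in\kappa_{qp}(Z)\iff Z\in\kappa_{pq}(X)=\kappa_{p'q'}(\theta X)\iff\theta X\in\kappa_{q'p'}(Z),$$
so $\theta$ maps $\kappa_{qp}(Z)$ onto $\kappa_{q'p'}(Z)$.
\end{proof}

Put $\phi=\kappa_{pq}^{-1}\kappa_{qp}$ and $\tau_{pq}=\phi^2$. The point $\phi X$ is determined by $p(\phi X)\cap g=q(X)\cap g$ and $q(\phi X)\cap h=p(X)\cap h$. In particular
\begin{equation}\label{eqphi}
\phi A=p(A)\cap h\quad(A\in g),\qquad \phi B=q(B)\cap g\quad(B\in h).
\end{equation}
In $\mathbb A(R)$, with suitable coordinates, $\phi(x,y)=(x-y+1,1-y)$ and $\tau_{pq}(x,y)=(x+1,y)$. Let $U(g,h)$ be the group generated by all the $\tau_{pq}$.

\begin{lem} \label{lemU}
The group $U(g,h)$ is contained in $\Delta_o$, preserves $g$ and $h$, and is transitive on $g$. It commutes with every element of $\Delta_o$ which preserves $g$ and $h$.
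\end{lem}

\begin{proof}
By \eqref{eqphi}, $\tau=\tau_{pq}$ preserves $g$ and $h$. Let an $o$-transversal of direction $d$ meet $g$ in $A$ and $h$ in $B$. We must show that $\tau B\in d(\tau A)$. Now $d$ is apart from $p$ or from $q$. Interchanging $(g,p)$ with $(h,q)$ does not change $\phi$, so we may assume that $d\ap p$. Put $W=d(\tau A)\cap p(\phi B)$. The hexagon
$$\phi B,\quad B,\quad A,\quad \phi A,\quad \tau A,\quad W$$
has sides of directions $q,d,p,q,d,p$. Its odd vertices lie on $g$, and $B=d(A)\cap h$ is apart from $\phi A=p(A)\cap h$. By (P), $W\in h$. Thus $W=p(\phi B)\cap h=\tau B$, and $\tau\in\Delta_o$.

Given $A\ap A'$ on $g$, choose $B\in h$ and let $p,q$ be the directions of $\ovl{AB}$ and $\ovl{BA'}$. Then $\tau_{pq}A=A'$. If instead $A\sim A'$, some point of $g$ is apart from both. This proves transitivity.

If $\sigma\in\Delta_o$ preserves $g$ and $h$, then $\kappa_{pq}(\sigma X)=\sigma\kappa_{pq}(X)$ for all $p,q,X$. So $\sigma$ commutes with each $\phi$.
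\end{proof}

\begin{lem} \label{lemstrain}
Let $q\ap o$, and let $X,X'$ be points of one $q$-line which lie outside the $o$-line $g$. There is an $o$-collineation $\eta$ such that:
\begin{enumerate}
\item $\eta$ fixes $g$ pointwise, preserves every $q$-line, and sends $X$ to $X'$;
\item $\eta$ commutes with every element of $\Delta_o$ which preserves $g$;
\item $\eta$ sends parallel $o$-transversals to parallel lines.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $S\in g$ outside $q(X)$. The directions $s,s'$ of $\ovl{SX},\ovl{SX'}$ are apart from $o$ and $q$. Put $\eta=\kappa_{s'q}^{-1}\kappa_{sq}$, using any $o$-line $h\ap g$. Then
$$\eta Y=q(Y)\cap s'\bigl(s(Y)\cap g\bigr)$$
for all $Y$, which gives (1) and (2). If $m\parallel m'$ are $o$-transversals, then $m'=\sigma m$ for some $\sigma\in U(g,h)$ by Lemma \ref{lemU}. Hence $\eta m'=\sigma\eta m\parallel\eta m$.
\end{proof}

\subsection{Translations}

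The next lemma is the only step that needs more than (P).

\begin{lem} \label{lemtraces}
If $\ca A$ satisfies {\rm(T)} or has order at least three, then $U(g,h)\subseteq T_o$.
\end{lem}

\begin{proof}
Let $\tau=\tau_{pq}$ and let $Z$ be a point. We must show that $\tau Z\in o(Z)$.

Suppose first that (T) holds. Put $A=q(Z)\cap g$ and $B=p(Z)\cap h$. Since $\tau\in\Delta_o$, the point $\tau Z$ lies on $q(\tau A)=q(\phi A)$ and on $p(\tau B)=p(\phi B)$. So the hexagon
$$\phi A,\quad A,\quad Z,\quad B,\quad\phi B,\quad\tau Z$$
has sides of directions $p,q,p,q,p,q$. Apply (T) with the lines $h$, $g$, $o(Z)$.

Suppose now that the order is at least three. The point $Z$ is outside $g$ or $h$, and by symmetry we may assume $Z\notin g$. Put $X=q(Z)\cap h$. There are three mutually apart $q$-lines, so there is a $q$-line $k$ such that $X$ and $\tau X$ are both outside $k$. Both points lie on the $o$-line $h$. We apply Lemma \ref{lemstrain} twice, the second time with $o$ and $q$ interchanged. This gives an $o$-collineation $\eta$ fixing $g$ pointwise, and a $q$-collineation $\zeta$ fixing $k$ pointwise, with
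$$\eta X=Z,\qquad\zeta X=\tau X.$$

We claim that $\eta\zeta X=\zeta\eta X$. Let $L$ be the set of lines whose direction is apart from both $o$ and $q$. Since $\eta$ preserves every $q$-line and $\zeta$ every $o$-line, both permute $L$, and they preserve parallelism in $L$. Moreover $\eta k=k$ and $\zeta g=g$. Hence $\eta\zeta$ and $\zeta\eta$ agree on all points of $g$ and $k$, and they fix $E=g\cap k$.

If $m\in L$ and $E\notin m$, then $m$ meets $g$ and $k$ in points which are apart, so $\eta\zeta m=\zeta\eta m$. Every line of $L$ is parallel to such a line. Therefore $\eta\zeta m\parallel\zeta\eta m$ for all $m\in L$, and equality holds also when $E\in m$.

As $X$ is outside $g$ and $k$, the line $\ovl{EX}$ is in $L$. Choose a direction $d$ apart from $o$, from $q$ and from that of $\ovl{EX}$. Then $d(X)\in L$ and $E\notin d(X)$. The claim follows, since $X=\ovl{EX}\cap d(X)$. Finally, $\eta$ commutes with $\tau$, so
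\[
\tau Z=\eta\tau X=\eta\zeta X=\zeta\eta X=\zeta Z\in o(Z).\qedhere
\]
\end{proof}

\begin{prop} \label{proptrans}
Suppose that $\ca A$ satisfies {\rm(T)} or has order at least three. Then the groups $T_d$ all lie in one abelian group $T$, which preserves $\#$ and acts simply transitively on the points. The $d$-lines are the orbits of $T_d$, and $T=T_p\oplus T_q$ whenever $p\ap q$.
\end{prop}

\begin{proof}
If $\sigma\in T_o$ fixes $X$, it fixes every $o$-transversal through $X$ pointwise. For any $Y$, and $o,p,q$ mutually apart, it therefore fixes $p(X)\cap q(Y)$ and then $Y$. So $T_o$ acts freely. By Lemmas \ref{lemU} and \ref{lemtraces}, $T_o=U(g,h)$ for all $o$-lines $g\ap h$. Hence $T_o$ is abelian and its orbits are the $o$-lines. This holds for every direction $o$.

Let $p\ap q$, $\sigma\in T_p$ and $\tau\in T_q$. As in the classical argument \cite[Chapter II]{Art}, the commutator $\sigma\tau\sigma^{-1}\tau^{-1}$ preserves every $p$-line and every $q$-line, so it is the identity. Thus $T_pT_q=T_p\oplus T_q$ is a transitive abelian group. Such a group is simply transitive and is its own centralizer among all permutations. Hence it contains $T_d$ whenever $d$ is apart from $p$ and $q$.

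Fix mutually apart directions $o,p,q$ and put $T=T_pT_q$. The groups $T_oT_p$ and $T_oT_q$ are transitive subgroups of $T$, so they equal $T$. Any direction $d$ is apart from two of $o,p,q$, so $T_d\subseteq T$. For $d\ap d'$, the transitive subgroup $T_d\oplus T_{d'}$ is again all of $T$.
\end{proof}

\subsection{The local ring}

\begin{thrm} \label{thrmaff}
Let $\ca A$ be a preaffine plane satisfying {\rm(P)}. If $\ca A$ has order at least three, or satisfies {\rm(T)}, then $\ca A\cong\mathbb A(R)$ for a local ring $R$.
\end{thrm}

\begin{proof}
Choose an origin and identify the points with $T$, written additively. The $d$-lines become the cosets of $T_d$. Fix mutually apart directions $o,p,q$ and let $R$ be the abelian group $T_o$. In $T=T_o\oplus T_q$, the subgroup $T_p$ is the graph of an isomorphism $T_o\to T_q$. So we may write $T=R\times R$, where $T_o$, $T_q$, $T_p$ are given by $y=0$, $x=0$, $x=y$.

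The set $\m=\{x\mid(x,0)\sim(0,0)\}$ is a proper subgroup of $R$. By parallel projection in the residue plane, $(x,y)\sim(0,0)$ iff $x,y\in\m$. Choose an element $1$ of $R\setminus\m$. As the complement of a proper subgroup, $R\setminus\m$ generates $R$.

For $a\in R$, the line joining $(0,0)$ to $(a,1)$ is a subgroup complementary to $T_o$. It thus has an equation $x=ay$, where $y\mapsto ay$ is an additive map. This defines a product with $a1=a$ and $1y=y$, and the $o$-transversals are the lines $x=ay+b$.

Let $a,b\in R$ and $u\in R\setminus\m$. We apply Lemma \ref{lemdual} with $g$ the line $y=0$ and $h$ the line $y=u$. Put
$$v=u-au,\qquad X=(bv,v),\qquad Z=(bu,bu).$$
The line $\kappa_{pq}(Z)$ joins $(0,0)$ to $(bu,u)$, so it is $x=by$ and contains $X$. The line $\kappa_{qp}(X)$ joins $(bv,0)$ to $(bv+au,u)$, so it is $x=ay+bv$. It contains $Z$ by the lemma. This gives $bu=a(bu)+bu-b(au)$, that is,
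$$a(bu)=b(au).$$
By additivity the identity holds for all $u\in R$. Taking $u=1$ gives $ab=ba$, and hence the second distributive law. Also $a(bc)=a(cb)=c(ab)=(ab)c$. So $R$ is a commutative ring.

If $u\in\m$, then $x=ay$ meets $y=0$ and $y=u$ in points of the same class, so $au\in\m$. If $u\in R\setminus\m$, then the join of $(0,0)$ and $(1,u)$ is an $o$-transversal, so $au=1$ for some $a$. Hence $R$ is local with maximal ideal $\m$.

Interchanging $o$ and $q$ gives a second ring multiplication $*$ on the same group, for which the $q$-transversals are the lines $y=a*x+b$. For $a\in R\setminus\m$, the line $x=a^{-1}y$ joins $(0,0)$ to $(1,a)$, so $a*x=ax$. By additivity the two products agree. Every line is an $o$-transversal or a $q$-transversal. So $\ca A$ has the same lines, parallelism and apartness of points as $\mathbb A(R)$.
\end{proof}

\subsection{A plane of order two}

\begin{prop} \label{propexample}
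There is a preaffine plane of order two with $36$ points which satisfies {\rm(P)} and is not the plane over a local ring.
\end{prop}

\begin{proof}
Let $K=\mathbb F_2^2$. A point is a pair $(a,x)$, where $a\in K$ and $x=(x_d)_{d\in K\setminus\{0\}}$ is a triple in $\mathbb Z/(3)$ with sum zero. A direction is a pair $(d,t)$ with $d\in K\setminus\{0\}$ and $t\in\mathbb Z/(3)$, and we call $d$ its \emph{type}. The line through $(a,x)$ in this direction is
$$\{(a,y)\mid y_d=x_d\}\ \cup\ \{(a+d,y)\mid x_d+y_d=t\}.$$
Pull back $\#$ and $\notin$ along the projection $(a,x)\mapsto a$ to $\mathbb A(\mathbb F_2)$. The lines of each direction partition the points. Points $(a,x)$ and $(a+d,y)$ lie on exactly one line, of direction $(d,x_d+y_d)$. Lines of different types meet in exactly one point, because any two coordinates of $x$ may be prescribed and determine the third. The other axioms of preaffine planes are inherited from $\mathbb A(\mathbb F_2)$. A line has six points, and no local ring has six elements.

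To verify (P), take a hexagon $A_i=(a_i,x^i)$ satisfying its hypotheses. Let $d,u,v$ be the types of $s_1,s_2,s_3$, and $e$ that of a line through $A_1,A_3,A_5$. Then $u\neq v$; put $w=u+v$. Since (P) holds in $\mathbb A(\mathbb F_2)$, we have $a_6\in\{a_2,a_4\}$. After reversing the hexagon and translating $K$ if necessary, $a_2=a_6=0$. We must show that $x^2$ and $x^6$ agree in the coordinate $a_4\neq0$. The constraints
$$a_3,a_5\in\{0,u\},\qquad a_1,\ a_3+a_4\in\{0,v\},\qquad a_1,\ a_4+a_5\in\{0,d\}$$
leave nine cases. Eight are settled in the following table.
\[
\begin{array}{c|c|l}
(a_1,a_3,a_4,a_5)&\text{types}&\text{deduction}\\ \hline
(0,0,v,0)&d=v&x^2_v=x^1_v=x^6_v\\
(v,0,v,0)&d=e=v&x^3_v=x^5_v,\text{ so }s_3=s_4\text{ and }s_6=s_1\\
(0,0,v,u)&d=w,\ e=u&x^1_u=x^3_u=x^2_u,\ x^1_w=x^2_w,\text{ so }A_2=A_1\in s_6\\
(0,u,u,0)&d=e=u&x^2_u=x^1_u=x^5_u=x^6_u\\
(0,u,u,u)&e=u&x^3_u=x^5_u,\text{ so }s_2=s_5\\
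(v,u,u,u)&d=v,\ e=w&x^3_v=x^4_v=x^5_v,\ x^3_w=x^5_w,\text{ so }A_3=A_5,\ s_2=s_5\\
(0,u,w,0)&d=w,\ e=u&x^1_u=x^5_u=x^6_u,\ x^1_v=x^6_v,\text{ so }A_6=A_1\in s_1\\
(0,u,w,u)&d=v,\ e=u&x^3_u=x^5_u,\text{ so }x^2_u=x^6_u;\text{ also }x^2_v=x^1_v=x^6_v
\end{array}
\]
In the last case, $(v,u,w,u)$, we have $d=v$ and $e=w$. The three pairs of parallel sides give
$$x^2_u+x^3_u=x^5_u+x^6_u,\qquad x^1_v+x^2_v=x^4_v+x^5_v,\qquad x^3_v+x^4_v=x^6_v+x^1_v.$$
So $x^2+x^3$ and $x^5+x^6$ agree in the coordinates $u$ and $v$, and hence in $w$. Since $x^3_w=x^5_w$, we get $x^2_w=x^6_w$.
\end{proof}

\begin{rmk}
This plane also satisfies the affine Pappus axiom of \cite[\S3.11]{Kry}. That axiom concerns $A,B,C\in k$ and $A',B',C'\in l$, all apart from a common point of the lines $k\ap l$. It says that $\ovl{AB'}\parallel\ovl{BC'}$ and $\ovl{A'B}\parallel\ovl{B'C}$ imply $\ovl{AA'}\parallel\ovl{CC'}$. Here each triple lies in one class, so the six joins have one type $d$. The hypotheses read $x^A_d+x^{B'}_d=x^B_d+x^{C'}_d$ and $x^{A'}_d+x^B_d=x^{B'}_d+x^C_d$, and their sum gives the conclusion. So the Desargues axioms cannot simply be deleted from the affine theory of \cite{Kry}.
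\end{rmk}

\section{Extending the coordinates to a projective plane} \label{secproj}

An affine part of a preprojective plane determines the points on the line at infinity, but omits the other points and lines near infinity. In this section we recover these from Pappus' axiom.

Let $\ca P$, $\ca P'$ be Pappian and let $f\colon\mathfrak A(\ca P,\ell)\to\mathfrak A(\ca P',\ell')$ be an isomorphism. Call the points and lines of these affine planes \emph{finite}. Since $f$ preserves parallelism, it extends to the points of $\ell$. The induced isomorphism of ordinary affine planes extends to an isomorphism $\bar f$ of the residue projective planes.

\begin{lem} \label{lempoints}
The map $f$ extends to a bijection between all points of $\ca P$ and $\ca P'$, which induces $\bar f$ and maps every finite line $m$ onto $f(m)$, and $\ell$ onto $\ell'$.
\end{lem}

\begin{proof}
Let $S$ be a point which is not finite. Choose finite lines $g\ap h$ through $S$ and put $S'=f(g)\cap f(h)$. We claim that $S'\in f(m)$ for every finite line $m$ through $S$.

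Choose $P,Q\in\ell$ with $S,P,Q$ mutually apart, and a finite point $X\in m$. Put
\begin{gather*}
A_2=\ovl{XQ}\cap g,\qquad A_1=\ovl{A_2P}\cap h,\qquad A_4=\ovl{XP}\cap h,\\
A_5=\ovl{A_4Q}\cap g,\qquad A_6=\ovl{A_5P}\cap\ovl{A_1Q}.
\end{gather*}
In each intersection the two residue lines have different points at infinity, so these are finite points. We have $A_1\ap A_2$, hence $\ovl{A_1Q}\ap\ovl{A_2Q}$, and hence $A_6\ap X$. The Pappus array
$$\begin{pmatrix}A_1&P&A_2\\A_5&Q&A_4\\X&S&A_6\end{pmatrix}$$
shows that $A_6\in m$. Replacing $S$ by $S'$ and applying $f$ to the other entries gives a Pappus array in $\ca P'$. So $f(A_6)$ lies on $\ovl{f(X)S'}$. This line is therefore $\ovl{f(X)f(A_6)}=f(m)$, which proves the claim.

Thus $f(S)=S'$ is independent of $g$ and $h$, and its class is $\bar f(\bar S)$. For $S\in\ell$ it agrees with the earlier extension. The same construction for $f^{-1}$ gives the inverse.
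\end{proof}

\begin{lem} \label{lemlines}
If $S,D,E$ are mutually apart points on a line $n'\sim\ell$, then their images under $f$ are collinear.
\end{lem}

\begin{proof}
Choose finite lines $r_1$ through $D$ and $r_2$ through $E$. Let $n\sim\ell$ be any line through $S$, and put $A=r_1\cap n$ and $B=r_2\cap n$. Then $A\sim D$ and $B\sim E$. We first prove:
\begin{equation}\label{eqtransfer}
\text{if $f(S),f(A),f(B)$ are collinear, then so are $f(S),f(D),f(E)$.}
\end{equation}

A residue line has at least three points. So there are finite points $X_1\in r_1$ outside $r_2$ and $X_2\in r_2$ outside $r_1$. The points $C=\ovl{BX_1}\cap\ovl{DX_2}$ and $F=\ovl{EX_1}\cap\ovl{AX_2}$ are finite. Consider
$$\begin{pmatrix}A&X_1&D\\E&X_2&B\\C&S&F\end{pmatrix},\qquad
\begin{pmatrix}X_2&F&A\\X_1&B&C\\S&D&E\end{pmatrix}.$$
The first is a Pappus array, so $F$ lies on the finite line $\ovl{CS}$. Hence all eight triples required in the second array are collinear, and all but $(A,B,S)$ lie on finite lines.

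The apartness conditions of the second array hold as well. Clearly $X_2\ap B$ and $S\ap D$. The residues of $\ovl{AX_2}$ and $r_1$ meet only in $\bar A$, so $X_1\ap F$. Also $\ovl{X_2B}=r_2$ is apart from $\ovl{X_1F}$, since $X_1\notin r_2$. These are conditions on residues, so $f$ preserves them. Under the hypothesis of \eqref{eqtransfer}, the image of the second array is therefore a Pappus array, and \eqref{eqtransfer} follows.

If $S\in\ell$, take $n=\ell$ in \eqref{eqtransfer}. This proves the lemma for every triple with a point on $\ell$. In general, take for $n$ the join of $S$ and $r_1\cap\ell$. Then $A\in\ell$, so the case just proved applies to $A,S,B$, and \eqref{eqtransfer} finishes the proof.
\end{proof}

\begin{thrm} \label{thrmproj}
A preprojective plane in $\set$ is Pappian iff it is isomorphic to $\mathbb P(R)$ for a local ring $R$.
\end{thrm}

\begin{proof}
One direction is Proposition \ref{propPR}. Let $\ca P$ be Pappian and choose a line $\ell$. Lemma \ref{lemspecial} and Theorem \ref{thrmaff} give an isomorphism $f\colon\mathfrak A(\ca P,\ell)\to\mathbb A(R)$. By Lemma \ref{lempoints} it extends to a bijection onto the points of $\mathbb P(R)$, which preserves and reflects $\#$ and matches up the finite lines.

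On a line $n\sim\ell$ choose three mutually apart points. Their images lie on a line by Lemma \ref{lemlines}. Any point of $n$ is apart from two of the three, so its image lies on that line too. Thus $f$ maps every line into a line. The same holds for $f^{-1}$, so $f$ is an isomorphism.
\end{proof}

\part{Classifying toposes}

\section{The classifying toposes for Pappian planes} \label{sectopos}

In this section we pass from models in $\set$ to models in toposes. A coherent theory $\mathbb T$ has a classifying pretopos $\ca C_{\mathbb T}$. Its models in a pretopos correspond to coherent functors from $\ca C_{\mathbb T}$, and its classifying topos is the topos of sheaves on $\ca C_{\mathbb T}$ for finite jointly epimorphic families. We use four known results.

\begin{enumerate}
\item \emph{Completeness} \cite[D1.5]{Joh}. A coherent sequent which holds in all models of $\mathbb T$ in $\set$ is derivable from $\mathbb T$ in coherent logic.
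\item \emph{Conceptual completeness} \cite[Theorem 7.1.8]{MR}. A coherent functor between small pretoposes is an equivalence if it induces an equivalence between their categories of models in $\set$ and homomorphisms.
\item \emph{Diaconescu's theorem}, in the form of \cite[Chapter 6]{Kry}. The topos $\ca Z[H]$ classifies pairs $(R,E)$ of a local ring and a right $H(R)$-torsor, and likewise for $G$.
\item \emph{Morphisms of coordinate planes} \cite[\S2.8]{Kry}. For local rings $R$ and $S$, every homomorphism $\mathbb P(R)\to\mathbb P(S)$ is $\gamma\circ\mathbb P(\alpha)$ for a unique $\gamma\in H(S)$ and a unique ring homomorphism $\alpha\colon R\to S$.
\end{enumerate}

The analogue of (4) for $\mathbb A$ and $G$ is in \cite[\S3.8]{Kry}, and can be seen directly. After composing with a unique element of $G(S)$, a homomorphism $\mathbb A(R)\to\mathbb A(S)$ preserves $(0,0)$, $(1,0)$ and $(0,1)$. It then preserves the directions of the axes and the line $y=x$, so it has the form $(x,y)\mapsto(\alpha x,\alpha y)$. The lines $y=x+b$ and $y=ax$ show that $\alpha$ preserves sums and products.

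\begin{thrm} \label{thrmtopos}
The theory of Pappian preprojective planes is classified by $\ca Z[H]$. The theory of preaffine planes satisfying {\rm(P)} and {\rm(T)} is classified by $\ca Z[G]$.
\end{thrm}

\begin{proof}
Let $\mathbb T$ be the first theory, and $\mathbb S$ the theory of the pairs $(R,E)$ in (3). The latter is coherent. It says that invertible $3\times3$ matrices act transitively on an inhabited sort $E$, and that a matrix fixes an element iff it is scalar.

Given $(R,E)$, form the twisted plane $E\times_H\mathbb P(R)$. Its points and lines are pairs $(e,X)$ modulo the identification of $(e\gamma,X)$ with $(e,\gamma X)$, and its relations are the images of those of $\mathbb P(R)$. The construction uses only finite limits, finite unions, images and quotients by equivalence relations. So it can be performed in $\ca C_{\mathbb S}$, and coherent functors preserve it.

In $\set$, a choice of $e\in E$ identifies the twisted plane with $\mathbb P(R)$. By Proposition \ref{propPR} and completeness, the twisted plane in $\ca C_{\mathbb S}$ is a model of $\mathbb T$. It defines a coherent functor $\ca C_{\mathbb T}\to\ca C_{\mathbb S}$, which acts on models in $\set$ by $(R,E)\mapsto E\times_H\mathbb P(R)$.

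This functor on models is essentially surjective by Theorem \ref{thrmproj}. Given $(R,E)$ and $(S,E')$, choose $e\in E$ and $e'\in E'$. A homomorphism between them consists of a ring homomorphism $\alpha$ and an equivariant map. That map is determined by $e\mapsto e'\gamma$, with $\gamma\in H(S)$ arbitrary. The induced homomorphism of planes is $\gamma\circ\mathbb P(\alpha)$, so the functor is full and faithful by (4). By (2), $\ca C_{\mathbb T}\simeq\ca C_{\mathbb S}$, and (3) gives the first assertion.

For the second, replace $\mathbb P$ and $H$ by $\mathbb A$ and $G$, and use Lemma \ref{lemspecial} and Theorem \ref{thrmaff}.
\end{proof}

\begin{cor}
The following implications are derivable in coherent logic, and therefore hold in every topos.
\begin{enumerate}
\item A Pappian preprojective plane satisfies Desargues' axiom of \cite[\S2.11]{Kry}.
\item A preaffine plane satisfying {\rm(P)} and {\rm(T)} satisfies the small and big Desargues axioms of \cite[\S3.9]{Kry}.
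\item A preaffine plane which satisfies {\rm(P)} and has a line with three mutually apart points satisfies {\rm(T)}.
\end{enumerate}
The hypothesis of three points cannot be omitted from the last statement.
\end{cor}

\begin{proof}
The conclusions are coherent sequents. They hold in planes over local rings, by \cite[\S2.9, \S3.9]{Kry} and Lemma \ref{lemspecial}. By Theorems \ref{thrmaff} and \ref{thrmproj} they hold in all models of the hypotheses in $\set$, and completeness applies. The plane of Proposition \ref{propexample} satisfies (P), and by Theorem \ref{thrmaff} it does not satisfy (T).
\end{proof}

\end{document}
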